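\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\gauge}{\lVert\,\cdot\,\rVert_K}
\DeclarePairedDelimiter{\scpr}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diver}{div}

\title[Decomposability and isotropic constants]{A subquadratic decomposability bound for local maximizers of the isotropic constant}
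\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{isotropic constant, decomposability, shadow system, partial transpose}

\begin{document}

\begin{abstract}
Kipp proved that if a convex body $K\subset\R^n$ locally maximizes the isotropic constant, then the cone of Minkowski summands of $K^\circ$ has dimension at most $\frac12(n^2+3n)$, and left open whether quadratic growth can occur. We show that it cannot: the dimension is at most $Cn^{3/2}(\log n)^{9/2}$. We also lower the explicit bound to $\frac12(n^2+n)$ for every $n\ge2$, which is sharp in the plane, and obtain the optimal value $n+1$ for polytopes without thin facets. The proof uses the summands of $K^\circ$ as speed functions of movements of $K$ in all directions at once. The main term of the resulting second variation is invariant under partial transposition, which forces it to have many positive eigenvalues.
\end{abstract}

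\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $K\subset\R^n$ be a convex body with non-empty interior. If $\operatorname{Cov}(K)$ denotes the covariance matrix of the uniform distribution on $K$, then the \emph{isotropic constant} of $K$ is the affine invariant $L_K$ defined by
\[
L_K^{2n}=\frac{\det\operatorname{Cov}(K)}{\vol(K)^2}.
\]
We call $K$ \emph{isotropic} if its centroid is the origin and $\operatorname{Cov}(K)=I$. Throughout, a \emph{local maximizer} is a local maximizer of $K\mapsto L_K$ with respect to the Hausdorff metric, and $C,c,C_0,C_1$ are positive universal constants.

Bourgain's slicing problem, the boundedness of $L_K$, was settled by Klartag and Lehec \cite{KL}. More recently, a preprint by OpenAI \cite{OAI} announced that simplices are the only global maximizers in every dimension. Neither result describes the local maximizers. In the plane, these are the triangles, by work of Campi, Colesanti and Gronchi \cite{CCG} and Saroglou \cite{Sar}. In higher dimensions, one has necessary conditions. For instance, Meyer and Reisner \cite{MR} excluded boundary points of positive generalized Gauss curvature, and Rademacher \cite{Rad} excluded all simplicial polytopes other than simplices.

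Kipp \cite{Kip} found a quantitative condition of this kind. Suppose that the origin is an interior point of $K$, and let $K^\circ$ be the polar body. Let $\mathcal S(K^\circ)$ be the cone of homothets of Minkowski summands of $K^\circ$. Its dimension, the \emph{dimension of decomposability}, is at least $n+1$, with equality precisely when $K^\circ$ is indecomposable.

\begin{theorem}[Kipp, {\cite[Thm.~1.5]{Kip}}]\label{thm_kipp}
If $K$ is a local maximizer, then $\dim\mathcal S(K^\circ)\le\frac12(n^2+3n)$.
\end{theorem}

We are not aware of a better bound in the literature. Two possibilities are left open in \cite[Sect.~7]{Kip}: the dimension might always equal $n+1$, or it might be of order $n^2$ for some local maximizers. Our main result excludes the second possibility and improves Theorem \ref{thm_kipp} in every dimension $n\ge2$.

\begin{theorem}\label{thm_main}
Let $n\ge2$ and let $K\subset\R^n$ be a local maximizer with the origin in its interior. Then
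\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dim\mathcal S(K^\circ)\le\frac12(n^2+n)$, and
\item $\dim\mathcal S(K^\circ)\le Cn^{3/2}(\log n)^{9/2}$.
\end{enumerate}
\end{theorem}

The only deep external input is a Poincar\'e inequality. Let $\theta=\theta_n\ge1$ be the least number such that
\begin{equation}\label{eq_poincare}
\Var_K h\le\theta\,\E_K|\nabla h|^2
\end{equation}
for all isotropic convex bodies $K\subset\R^n$ and all smooth $h$, where $\E_K$ and $\Var_K$ refer to the uniform distribution on $K$. What we prove is
\begin{equation}\label{eq_main}
\dim\mathcal S(K^\circ)\le C\theta_n^3\,n^{3/2}(\log n)^{9/2}.
\end{equation}
The recent proofs of the KLS conjecture \cite{SZ,BKL,BK} give $\theta_n\le C$ and hence (ii). If one uses only Klartag's published estimate $\theta_n\le C\log n$ \cite{Kla}, then (ii) holds with $15/2$ in place of $9/2$.

Let us describe the argument. The differences of support functions of summands of $K^\circ$ form a vector space $\LL$. In \cite{Kip}, an element $f\in\LL$ is used to move the boundary of $K$ radially. We use it in addition as the speed function of the movements $x\mapsto x+tf(x)u$, for all $u\in\R^n$. Such movements are closely related to the RS-movements of \cite{CCG} and their generalization in \cite[Sect.~3]{Kip}. We superpose different directions and obtain a second-order condition $B\le Y$ between two quadratic forms on $\LL\otimes\R^n$. The form $B$ is indefinite in general, but it is invariant under partial transposition and its partial trace is positive definite. We show that these two properties force $Y$ to have many large eigenvalues. On the other hand, the radial movements show that if $\dim\LL$ is large, then many elements of $\LL$ are close to quadratic forms, and this makes most eigenvalues of $Y$ small.

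Section \ref{sect_first} contains the first-order conditions. The second-order conditions and the proof of Theorem \ref{thm_main}(i) follow in Section \ref{sect_second}. Section \ref{sect_matrix} provides two matrix inequalities, and Section \ref{sect_proof} proves \eqref{eq_main}. In Section \ref{sect_polytopes}, we obtain the optimal bound $n+1$ for polytopes without thin facets. We do not prove this bound in general; see Section \ref{sect_remarks}.

\section{First-order conditions}\label{sect_first}

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\gauge$ for the gauge function of $K$. Let
\[
\LL\coloneqq\{f\colon\R^n\to\R\mid \gauge+\varepsilon f\text{ and }\gauge-\varepsilon f\text{ are sublinear for some }\varepsilon>0\}.
\]
This is a vector space of positively homogeneous Lipschitz functions. It contains $\gauge$ and all linear functions, and $\dim\LL=\dim\mathcal S(K^\circ)$ by \cite[Lem.~4.1]{Kip}.

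The number $\dim\LL$ does not depend on the affine position of $K$. Indeed, $\LL$ can be identified with the space of functions on $\bd K$ that have both a convex and a concave Lipschitz extension to $K$. For $f\in\LL$, such extensions are $f\pm(\gauge-1)/\varepsilon$. Conversely, suppose that $f\colon\bd K\to\R$ has a convex Lipschitz extension. Then for each $x\in\bd K$ there is an affine minorant $\scpr{b,\cdot}+\beta$ of $f$ that is exact at $x$, where $|\beta|\le\Lambda$ with $\Lambda$ independent of $x$. If $p\in K^\circ$ satisfies $\scpr{p,x}=1$, then $\scpr{b+(\beta+\Lambda)p,\cdot}$ is a linear minorant of $f+\Lambda$ on $\bd K$ that is exact at $x$. So the homogeneous extension of $f+\Lambda$ is sublinear, and the same reasoning applies to $-f$.

\emph{From now on, $K$ is an isotropic local maximizer.} Let $\sigma$ be the cone measure of $K$, i.e., the distribution of $x/\norm{x}_K$ for $x$ uniform in $K$. We write $\norm{\cdot}_\sigma$ for the norm of $L^2(\sigma)$ and put
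\[
p=p(x)\coloneqq\nabla\norm{x}_K\in K^\circ,\qquad w=w(x)\coloneqq|x|^2-(n+2).
\]
The vector $p$ is defined $\sigma$-almost everywhere and satisfies $\scpr{x,p}=1$ on $\bd K$. Where $p$ is defined, the convex functions $\gauge\pm\varepsilon f$ have a differentiable sum. So every $f\in\LL$ is differentiable there, with $f(x)=\scpr{\nabla f(x),x}$. By polar coordinates and the divergence theorem,
\begin{equation}\label{eq_polar}
\E_\sigma h=\left(1+\tfrac kn\right)\E_Kh\qquad\text{and}\qquad\E_K\diver Z=n\,\E_\sigma\scpr{p,Z}
\end{equation}
for $k$-homogeneous functions $h$ and locally Lipschitz vector fields $Z$. An isotropic body lies between the centered balls of radii $\sqrt{(n+2)/n}$ and $\sqrt{n(n+2)}$ \cite[Thm.~4.1]{KLS}, so that
\begin{equation}\label{eq_radii}
|p|\le1\quad\text{and}\quad|x|^2\le n(n+2)\qquad\text{on }\bd K.
\end{equation}

For a convex body $K'$ close to $K$, let
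\[
\Delta[h]\coloneqq\frac{1}{\vol K}\left(\int_{K'}h-\int_Kh\right),\qquad\eta\coloneqq\frac{\vol(K\triangle K')}{\vol K}.
\]
Then
\begin{align*}
2n\log\frac{L_{K'}}{L_K}&=\log\det\left(I+\Delta[xx^\T]-\frac{\Delta[x]\Delta[x]^\T}{1+\Delta[1]}\right)-(n+2)\log(1+\Delta[1])\\
&=\Delta[w]-\tfrac12\bigl|\Delta[xx^\T]\bigr|^2-\bigl|\Delta[x]\bigr|^2+\tfrac{n+2}2\Delta[1]^2+O(\eta^3).
\end{align*}
The first- and second-order terms were computed in \cite[Lem.~5]{Rad} and \cite[Sect.~2]{Kip}. Local maximality therefore gives
\begin{equation}\label{eq_max}
\Delta[w]\le\tfrac12\bigl|\Delta[xx^\T]\bigr|^2+\bigl|\Delta[x]\bigr|^2+O(\eta^3).
\end{equation}

Our first lemma localizes the first-order condition to the faces of $K$. Its special case $\E_\sigma[wf^2]\ge0$ is a step in the proof of Theorem \ref{thm_kipp}; see \cite[Lem.~4.4]{Kip}.

\begin{lemma}\label{lem_first}
Let $f_1,\dots,f_k\in\LL$ and $\gamma\coloneqq(p,\nabla f_1,\dots,\nabla f_k)$. If $\Psi\colon(\R^n)^{k+1}\times\R^n\to\R$ is continuous, and convex in its last argument, then
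\[
\E_\sigma\bigl[w(x)\,\Psi(\gamma(x),x)\bigr]\ge0.
\]
Equality holds if $\Psi$ is affine in its last argument. In particular, $\E_\sigma[wf]=0$ and $\E_\sigma[wf^2]\ge0$ for $f\in\LL$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. For small $\varepsilon>0$, the functions $h_j\coloneqq(\gauge+\varepsilon f_j)/(2k)$, $1\le j\le k$, and $h_0\coloneqq\gauge-\sum_{j\ge1}h_j$ are sublinear. Let $Q_j$ be the compact convex set with support function $h_j$, and let $Q\coloneqq Q_0\times\dots\times Q_k$. For $\sigma$-almost every $x$, the function $a\mapsto\sum_j\scpr{a_j,x}$ has the unique maximizer $a(x)=(\nabla h_j(x))_j$ on $Q$, and the maximum is $1$. Since $\gamma(x)$ is a linear function of $a(x)$, we may regard $\Psi$ as a function of $(a,x)$.

For small $t>0$, consider the convex body
\[
K_t\coloneqq\Bigl\{x\in2K\Bigm|\sum_j\scpr{a_j,x}+t\Psi(a,x)\le1\text{ for all }a\in Q\Bigr\}.
\]
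For $x\in\bd K$, define $r_t>0$ by $r_tx\in\bd K_t$. Then $r_t=1+O(t)$, uniformly in $x$. If $a^t\in Q$ is a constraint that is active at $r_tx$, then
\[
r_t+t\Psi(a(x),r_tx)\le1\le r_t+t\Psi(a^t,r_tx).
\]
By compactness and uniqueness, $a^t\to a(x)$ as $t\to0$. Hence $(1-r_t)/t\to\Psi(a(x),x)$ almost everywhere. For $K'=K_t$, dominated convergence yields
\[
\Delta[w]=n\,\E_\sigma\int_1^{r_t}w(rx)r^{n-1}\dint r=-tn\,\E_\sigma[w\Psi]+o(t),
\]
while \eqref{eq_max} gives $\Delta[w]\le O(t^2)$. This proves the inequality. In the affine case, we also apply it to $-\Psi$. The last assertion follows from $f(x)=\scpr{\nabla f(x),x}$.
\end{proof}

For linear functions, the inequality is strict.

\begin{lemma}\label{lem_strict}
For every unit vector $u$, we have $\E_\sigma[w\scpr{x,u}^2]>0$.
\end{lemma}

\begin{proof}
Write $x_u=\scpr{x,u}$ and $p_u=\scpr{p,u}$, and suppose that $\E_\sigma[wx_u^2]=0$. Let $\varphi\in C_c^\infty(\R)$ and $\Lambda\ge\max|\varphi''|$. By Lemma \ref{lem_first} and \eqref{eq_radii}, the four numbers
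\[
\E_\sigma\bigl[w\,(1\pm p_u)(\Lambda x_u^2\pm\varphi(x_u))\bigr]
\]
are non-negative. Their sum is zero, so all of them vanish. It follows that $\E_\sigma[w\varphi(x_u)p_u]=\E_\sigma[w\varphi(x_u)]=0$. Applying \eqref{eq_polar} to the fields $w\varphi(x_u)u$ and $w\varphi(x_u)x$, we get
\[
\E_K[2x_u\varphi+w\varphi']=0,\qquad\E_K[(n+2)(w+2)\varphi+wx_u\varphi']=0.
\]
Let $a$ be the density of $x_u$ under $\E_K$, let $g(s)\coloneqq a(s)\,\E_K[w\mid x_u=s]$, and let $h\coloneqq\max_Kx_u>0$. In the sense of distributions, the two identities say that $g'=2sa$ and $(n+1)g=2(s^2-n-2)a$. Hence, for $0<s<h$,
\[
g(s)=-2\int_s^hta(t)\dint t,\qquad(n+1)\int_s^hta(t)\dint t=(n+2-s^2)\,a(s).
\]
If the limit $a(h-)$ were positive, then letting $s\to h$ in the second equation would give first $h^2=n+2$ and then, after division by $h-s$, $n+1=2$. Since $n\ge2$, we conclude that $a(h-)=0$.

Now let $K'\coloneqq K\cap\{x_u\le h-\varepsilon\}$, so that $\eta=o(\varepsilon)$. The centroid of the removed cap has distance at least $\varepsilon/(n+1)$ from its base. Therefore
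\[
\Delta[w]=-\int_{h-\varepsilon}^hg=2\int_{h-\varepsilon}^h(t-h+\varepsilon)\,ta(t)\dint t\ge\frac{2(h-\varepsilon)}{n+1}\,\varepsilon\eta.
\]
For small $\varepsilon$, this contradicts the bound $\Delta[w]\le O(\eta^2)$ from \eqref{eq_max}.
\end{proof}

\section{Second-order conditions and shadow systems}\label{sect_second}

We begin with the radial movements from \cite[Sect.~4]{Kip}. For $f\in\LL$, put
\[
A_f\coloneqq\E_\sigma[f\,xx^\T].
\]
By Lemma \ref{lem_first}, we have $\tr A_f=(n+2)\E_\sigma f$.

\begin{proposition}\label{prop_radial}
Every $f\in\LL$ satisfies
\[
(n+3)\,\E_\sigma[wf^2]+2(n+2)\norm{f}_\sigma^2\le n|A_f|^2+2n\bigl|\E_\sigma[fx]\bigr|^2.
\]
\end{proposition}

\begin{proof}
Let $K'$ have gauge function $\gauge+tf$. If $h$ is $k$-homogeneous, then
\begin{align*}
\Delta[h]&=\frac n{n+k}\,\E_\sigma\bigl[h\bigl((1+tf)^{-n-k}-1\bigr)\bigr]\\
&=-tn\,\E_\sigma[hf]+\frac{t^2}2\,n(n+k+1)\,\E_\sigma[hf^2]+O(t^3).
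\end{align*}
Since $\E_\sigma[wf]=0$, this gives
\[
\Delta[w]=\tfrac{n}2t^2\bigl((n+3)\,\E_\sigma[wf^2]+2(n+2)\norm f_\sigma^2\bigr)+O(t^3).
\]
The claim follows by comparing the coefficients of $t^2$ in \eqref{eq_max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}\textup{(i)}]
It suffices to show that the linear map $f\mapsto A_f$ from $\LL$ to the symmetric matrices is injective. Let $A_f=0$. Since $\E_\sigma[xx^\T]=\frac{n+2}nI$, Bessel's inequality gives
\[
n\bigl|\E_\sigma[fx]\bigr|^2\le(n+2)\norm f_\sigma^2,
\]
with equality only if $f$ is linear. Together with Proposition \ref{prop_radial} and $\E_\sigma[wf^2]\ge0$, this shows that $f$ is linear and that $\E_\sigma[wf^2]=0$. By Lemma \ref{lem_strict}, $f=0$.
\end{proof}

We now turn to the movements $x\mapsto x+t\xi(x)$, where $\xi=(f_1,\dots,f_n)$ is a vector field with components in $\LL$. We write $\xi\in\LL\otimes\R^n$. For $\xi=fu$, this is a shadow system in direction $u$ with speed function $f$.

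\begin{lemma}\label{lem_convex}
Let $\xi\in\LL\otimes\R^n$. If $|t|$ is small, then $K_t\coloneqq\{x+t\xi(x)\mid x\in K\}$ is a convex body.
\end{lemma}

\begin{proof}
For small $|t|$, the map $\Theta\coloneqq\mathrm{id}+t\xi$ is a positively homogeneous bi-Lipschitz bijection of $\R^n$. We show that $N(z)\coloneqq\norm{\Theta^{-1}z}_K$ is convex. Let $x$ be a point at which $p=p(x)$ exists. The sublinearity of $\gauge\pm\varepsilon f_j$ implies that $R(y)\coloneqq\xi(y)-D\xi(x)y$ satisfies
\[
|R(y)|\le\Lambda\bigl(\norm y_K-\scpr{p,y}\bigr)\qquad\text{for all }y\in\R^n,
\]
where $\Lambda$ does not depend on $x$. Let $v\coloneqq(I+tD\xi(x))^{-\T}p$. If $|t|$ is small, independently of $x$, then $|v|\le2$ and
\[
\scpr{v,\Theta y}=\scpr{p,y}+t\scpr{v,R(y)}\le\norm y_K,
\]
with equality for $y=x$. So $N$ has a linear minorant that is exact at $\Theta x$. These points are dense and $N$ is continuous, so $N$ is the supremum of its linear minorants.
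\end{proof}

The second variation along $K_t$ will be simplified by an integration by parts. Let $g,h$ be locally Lipschitz, with $g$ positively homogeneous of degree $1$ or $2$. Then
\begin{equation}\label{eq_jacobian}
\E_K[\partial_ih\,\partial_jg-\partial_jh\,\partial_ig]=n\,\E_\sigma[h\,(p_i\partial_jg-p_j\partial_ig)].
\end{equation}
To see this, note that $(\partial_jg)e_i-(\partial_ig)e_j$ is homogeneous, locally bounded, and divergence-free in the sense of distributions. Test it against $h\cdot\chi(\gauge)$, where $\chi$ equals $1$ on $[0,1]$, vanishes on $[1+\varepsilon,\infty)$ and is affine in between. Then pass to polar coordinates and let $\varepsilon\to0$.

\begin{proposition}\label{prop_horizontal}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $f,f'\in\LL$, the matrix $\E_\sigma[ff'\,xp^\T]$ is symmetric.
\item For $\xi\in\LL\otimes\R^n$, let $M(\xi)\coloneqq n\,\E_\sigma[\scpr{p,\xi}xx^\T]$ and $b(\xi)\coloneqq n\,\E_\sigma[\scpr{p,\xi}x]$. Then
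\begin{equation}\label{eq_BY}
B(\xi)\coloneqq n\,\E_\sigma\bigl[\scpr{x,\xi}\scpr{p,\xi}\bigr]\le\tfrac12|M(\xi)|^2+|b(\xi)|^2\eqqcolon Y(\xi).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), we use \eqref{eq_jacobian} with $h=w$ and $g=ff'$. Since $\nabla g=\scpr{\nabla f,x}\nabla f'+\scpr{\nabla f',x}\nabla f$, the right-hand side vanishes by the affine case of Lemma \ref{lem_first}. By \eqref{eq_polar}, the left-hand side equals $2n\,\E_\sigma[g\,(x_ip_j-x_jp_i)]$.

For (ii), let $K'=K_t$ be as in Lemma \ref{lem_convex}. For every polynomial $h$, we have
\[
\Delta[h]=\E_K\bigl[h(x+t\xi)\det(I+tD\xi)-h(x)\bigr].
\]
This is a polynomial in $t$ with linear coefficient $\E_K\diver(h\xi)=n\,\E_\sigma[h\scpr{p,\xi}]$. For $h=w$, the linear coefficient vanishes by Lemma \ref{lem_first}, and the quadratic coefficient is
\begin{equation}\label{eq_quadratic}
\E_K\Bigl[|\xi|^2+2\scpr{x,\xi}\diver\xi+\tfrac12w\bigl((\diver\xi)^2-\tr((D\xi)^2)\bigr)\Bigr].
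\end{equation}
We apply \eqref{eq_jacobian} with $h=wf_i$ and $g=f_j$, and sum over $i$ and $j$. Again the right-hand side vanishes by Lemma \ref{lem_first}, and we obtain
\[
\E_K\Bigl[2\scpr{x,\xi}\diver\xi-2\scpr{x,(D\xi)\xi}+w\bigl((\diver\xi)^2-\tr((D\xi)^2)\bigr)\Bigr]=0.
\]
Consequently, \eqref{eq_quadratic} equals
\[
\E_K\bigl[|\xi|^2+\scpr{x,\xi}\diver\xi+\scpr{x,(D\xi)\xi}\bigr]=\E_K\diver\bigl(\scpr{x,\xi}\xi\bigr)=B(\xi).
\]
Now \eqref{eq_BY} follows from \eqref{eq_max}.
\end{proof}

For later use, let
\[
\LL_0\coloneqq\{f\in\LL\mid\E_\sigma f=0,\ \E_\sigma[fx]=0\},\qquad(S_f)_{ijk}\coloneqq n\,\E_\sigma[f\,x_ix_jp_k].
\]
Then $\dim\LL_0=\dim\LL-(n+1)$ and $M(fe_k)=S_f(\cdot,\cdot,e_k)$. Proposition \ref{prop_horizontal}(i) with $f'=x_i$ shows that $S_f$ is symmetric in all three indices. Moreover, $\sum_k(S_f)_{ikk}=n\,\E_\sigma[fx_i]$. Thus \emph{$S_f$ is symmetric and traceless for every $f\in\LL_0$}.

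\section{Two matrix inequalities}\label{sect_matrix}

We regard a symmetric operator $P$ on $\R^d\otimes\R^n$ as a block matrix $(P_{ab})_{a,b\le d}$ with $n\times n$ blocks. Its \emph{partial transpose} $P^\Gamma$ has the blocks $P_{ab}^\T$, and its \emph{partial trace} is the $d\times d$ matrix $\tr_nP\coloneqq(\tr P_{ab})_{a,b}$. If both $P$ and $P^\Gamma$ are positive semidefinite, then the rank of $P$ is at least the rank of $\tr_nP$ \cite{HSTT}. The next lemma is in the same spirit, but applies to indefinite operators.

\begin{lemma}\label{lem_transpose}
Let $B$ be a symmetric operator on $\R^d\otimes\R^n$ with $B^\Gamma=B$ and $\tr_nB=nI$. If $Y$ is positive semidefinite and $B\le Y$, then
\[
d\le4\log\det(I+Y/n).
\]
\end{lemma}

\begin{proof}
We first note that every positive semidefinite $P$ satisfies
\begin{equation}\label{eq_reduction}
\norm{P^\Gamma}_\op\le\norm{\tr_nP}_\op.
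\end{equation}
Indeed, write a unit vector as $\zeta=\sum_ks_k\,\alpha_k\otimes v_k$ with orthonormal systems $(\alpha_k)$ and $(v_k)$. Then
\begin{align*}
|\scpr{P^\Gamma\zeta,\zeta}|&=\Bigl|\sum_{k,l}s_ks_l\scpr{P(\alpha_k\otimes v_l),\alpha_l\otimes v_k}\Bigr|\\
&\le\sum_{k,l}s_k^2\,\bigl|P^{1/2}(\alpha_k\otimes v_l)\bigr|^2\le\norm{\tr_nP}_\op.
\end{align*}

Let $Z\coloneqq B_+$ be the positive part of $B$, and let $\Phi(B)\coloneqq\log\det(I+Z/n)$. By the min-max principle, $\Phi(B)\le\log\det(I+Y/n)$. We prove $\Phi(B)\ge d/4$ by induction on $d$, the case $d=0$ being trivial.

Let $d\ge1$ and $P\coloneqq Z(Z+nI)^{-1}$. We claim that $\norm{\tr_nP}_\op>\frac14$. Suppose otherwise. The trace norm of $B$ is $2\tr Z-\tr B\le2\tr Z$, so \eqref{eq_reduction} gives
\[
\tr(PZ)=\tr(PB)=\tr(P^\Gamma B)\le\tfrac12\tr Z.
\]
As $Z=PZ+nP$ and $\tr P\le d/4$, it follows that $\tr Z\le nd/2$. This contradicts $\tr Z\ge\tr B=nd$.

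So there is a unit vector $\alpha\in\R^d$ with $\scpr{(\tr_nP)\alpha,\alpha}>\frac14$. Let $\Pi$ be the orthogonal projection onto $\alpha^\perp\otimes\R^n$, and let $B'$ be the compression of $B$ to this subspace. Then $B'$ satisfies $B'^\Gamma=B'$ and $\tr_nB'=nI$ with $d-1$ in place of $d$, and $B'\le\Pi Z\Pi$. By the concavity of $\log\det$,
\[
\Phi(B')\le\log\det\bigl(I+Z^{1/2}\Pi Z^{1/2}/n\bigr)\le\Phi(B)-\tr\bigl(P(I-\Pi)\bigr)\le\Phi(B)-\tfrac14.
\]
This completes the induction.
\end{proof}

The second lemma is an instance of the matrix moment inequalities that Huang and Tropp \cite{HT} derive from a Poincar\'e inequality. We include their type of argument in the form that we need. For a tensor $(T_{aijk})$, we denote by $T_{ai|jk}$ the matrix with row index $(a,i)$ and column index $(j,k)$, and similarly for other partitions of the indices.

\begin{lemma}\label{lem_chaos}
Let $(T_{aijk})\in\R^{d\times n\times n\times n}$ be symmetric and traceless in $(i,j)$, and suppose that $T_{a|ijk}$, $T_{ai|jk}$ and $T_{aij|k}$ have operator norm at most $1$. Let $T(x)$ be the $d\times n$ matrix with entries $\sum_{i,j}T_{aijk}x_ix_j$. Then, for every odd integer $q\ge\log n$,
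\[
\bigl(\E_\sigma\norm{T(x)}_\op^{2q}\bigr)^{1/2q}\le C\theta q^2.
\]
\end{lemma}

\begin{proof}
For a matrix $F$ with polynomial entries, let $\norm F_{2q}\coloneqq(\E_K\tr(F^\T F)^q)^{1/2q}$. Let $F_{\rm r}$ and $F_{\rm c}$ be the block row and the block column formed by $\partial_1F,\dots,\partial_nF$. We claim that
\begin{equation}\label{eq_HT}
\norm{F-\E_KF}_{2q}\le2q\sqrt\theta\,\max\{\norm{F_{\rm r}}_{2q},\norm{F_{\rm c}}_{2q}\}.
\end{equation}
Let $\tilde F\coloneqq\left(\begin{smallmatrix}0&F\\F^\T&0\end{smallmatrix}\right)$ and $G(x,y)\coloneqq\tilde F(x)-\tilde F(y)$ on $K\times K$, where \eqref{eq_poincare} holds with the same constant. As $q$ is odd, $G^q$ has mean zero. In an eigenbasis of $G$, the entries of $\partial(G^q)$ are those of $\partial G$ multiplied by the divided differences $(\lambda_k^q-\lambda_l^q)/(\lambda_k-\lambda_l)$. The squares of these factors are at most $q^2(\lambda_k^{2q-2}+\lambda_l^{2q-2})$. With $H\coloneqq\sum_i(\partial_i\tilde F)^2$, the entrywise Poincar\'e inequality therefore yields
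\[
\E\tr G^{2q}\le2q^2\theta\,\E\tr\bigl[G^{2q-2}(H(x)+H(y))\bigr].
\]
By H\"older's inequality, $(\E\tr G^{2q})^{1/q}\le4q^2\theta\,(\E_K\tr H^q)^{1/q}$. Now $\E_K\tr H^q=\norm{F_{\rm r}}_{2q}^{2q}+\norm{F_{\rm c}}_{2q}^{2q}$, and $\E\tr G^{2q}\ge2\norm{F-\E_KF}_{2q}^{2q}$ by Jensen's inequality. This proves \eqref{eq_HT}.

The matrix $T(x)$ and its first derivatives have mean zero, so we can apply \eqref{eq_HT} twice. We are left with the constant matrices $2T_{a|ijk}$, $2T_{ai|jk}$, $2T_{aj|ik}$ and $2T_{aij|k}$, each of which has rank at most $n^3$. Hence $\norm{T(x)}_{2q}\le8q^2\theta\,n^{3/2q}\le C\theta q^2$. By \eqref{eq_polar}, passing from $\E_K$ to $\E_\sigma$ costs a factor $(1+4q/n)^{1/2q}\le e$.
\end{proof}

\section{Minkowski decomposability of the polar body}\label{sect_proof}

In this section, we prove \eqref{eq_main}. Put $\ell\coloneqq\log n$ and
\[
d\coloneqq\left\lfloor\tfrac12(\dim\LL-2n-1)\right\rfloor,\qquad\delta\coloneqq26\,\theta\sqrt{n/d}.
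\]
By Theorem \ref{thm_main}(i), $d\le n^2$. We may assume that
\begin{equation}\label{eq_large}
d\ge C_0\theta^2n\ell
\end{equation}
for a large constant $C_0$, since otherwise \eqref{eq_main} is clear. In particular, $1/n\le\delta\le1$.

We will repeatedly use that, by \eqref{eq_poincare} and \eqref{eq_polar}, every traceless symmetric matrix $A$ satisfies
\begin{equation}\label{eq_variance}
\E_K\scpr{Ax,x}^2\le4\theta|A|^2\qquad\text{and}\qquad\E_\sigma\scpr{Ax,x}^2\le12\theta|A|^2.
\end{equation}

The first step is to find many elements of $\LL$ that are nearly quadratic.

\begin{lemma}\label{lem_quadratic}
There is a $d$-dimensional subspace $E\subset\LL_0$ such that every $f\in E$ satisfies
\[
\E_K[\scpr{A_fx,x}\,x]=0,\qquad|A_f|^2\le3\norm f_\sigma^2,\qquad\bigl\lVert f-\tfrac12\scpr{A_fx,x}\bigr\rVert_\sigma^2\le\delta\norm f_\sigma^2.
\]
\end{lemma}

\begin{proof}
Consider the fourth cumulant tensor
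\[
\kappa_{ijkl}\coloneqq\E_K[x_ix_jx_kx_l]-\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}.
\]
We bound it in the standard way, by testing with Appell polynomials (compare \cite{SZ,BKL,BK}). For a symmetric $3$-tensor $T$, let $P(x)\coloneqq T(x,x,x)-3\sum_{i,k}T_{iik}x_k$. Then $\E_K[x_lP]=\sum_{i,j,k}\kappa_{ijkl}T_{ijk}$, and $\nabla P$ has mean zero. Bessel's inequality and two applications of \eqref{eq_poincare} give
\[
\sum_l\bigl(\E_K[x_lP]\bigr)^2\le\Var_KP\le36\,\theta^2|T|^2.
\]
So the $n\times n^3$ matrix $\kappa_{l|ijk}$ has operator norm at most $6\theta$, whence $|\kappa|^2\le36\theta^2n$. Viewed as an operator on symmetric matrices, $\kappa$ therefore has at most $d$ eigenvalues exceeding $6\theta\sqrt{n/d}$.

We impose on $f\in\LL_0$ that $A_f$ is orthogonal to the corresponding eigenvectors and that $\E_K[\scpr{A_fx,x}x]=0$. These are at most $d+n$ linear conditions. Since $\dim\LL_0\ge2d+n$, they hold on a $d$-dimensional subspace $E$.

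Let $f\in E$ and $A\coloneqq A_f$. Then $\tr A=0$, and so
\[
\E_\sigma\scpr{Ax,x}^2=\left(1+\tfrac4n\right)\bigl(2|A|^2+\kappa(A,A)\bigr)\le(2+\delta)|A|^2.
\]
Since $|A|^2=\E_\sigma[f\scpr{Ax,x}]$, the Cauchy--Schwarz inequality gives $|A|^2\le3\norm f_\sigma^2$. On the other hand, Proposition \ref{prop_radial} and $\E_\sigma[wf^2]\ge0$ give $|A|^2\ge2\norm f_\sigma^2$. Hence
\[
\bigl\lVert f-\tfrac12\scpr{Ax,x}\bigr\rVert_\sigma^2\le\norm f_\sigma^2-|A|^2+\tfrac14(2+\delta)|A|^2\le\tfrac\delta4|A|^2\le\delta\norm f_\sigma^2.\qedhere
\]
\end{proof}

Fix a basis $f_1,\dots,f_d$ of $E$ that is orthonormal in $L^2(\sigma)$, and let $S_{aijk}\coloneqq(S_{f_a})_{ijk}$.

\begin{lemma}\label{lem_flat}
Let $f\in E$, and let $T$ be a $3$-tensor that is symmetric and traceless in its first two indices. Then
\begin{equation}\label{eq_test}
\scpr{S_f,T}\le\norm f_\sigma\Bigl(n\sqrt\delta\,\norm{T(x,x,p)}_\sigma+4\sqrt\theta\,|T|\Bigr).
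\end{equation}
Moreover, $\norm{S_{a|ijk}}_\op^2$ and $\norm{S_{ai|jk}}_\op^2$ are at most $\tau\coloneqq C\theta\delta n^2$.
\end{lemma}

\begin{proof}
We have $\scpr{S_f,T}=n\,\E_\sigma[f\,T(x,x,p)]$. Write $f=g+r$ with $g=\frac12\scpr{A_fx,x}$. By Lemma \ref{lem_quadratic}, the contribution of $r$ is bounded by the first term in \eqref{eq_test}. By \eqref{eq_polar}, the contribution of $g$ is
\[
\E_K[T(x,x,A_fx)]+\E_K[g\diver T(x,x,\cdot)].
\]
The second summand vanishes, because $g$ is orthogonal to linear functions. By \eqref{eq_variance}, the first is at most $2\sqrt\theta\,|T||A_f|\le4\sqrt\theta\,|T|\norm f_\sigma$. This proves \eqref{eq_test}.

Taking $T=S_f$ and using \eqref{eq_variance} and $|p|\le1$, we get $|S_f|\le Cn\sqrt{\theta\delta}\,\norm f_\sigma$. This is the bound for $S_{a|ijk}$.

Since the tensors $S_f$ are symmetric and traceless, the norm of $S_{ai|jk}$ is the supremum of $\sum_k\scpr{S_{g_k},A\otimes e_k}$ over all traceless symmetric $A$ with $|A|=1$ and all $g_1,\dots,g_n\in E$ with $\sum_k\norm{g_k}_\sigma^2=1$. By \eqref{eq_test} and the Cauchy--Schwarz inequality, this sum is at most
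\[
n\sqrt\delta\,\bigl(\E_\sigma[\scpr{Ax,x}^2|p|^2]\bigr)^{1/2}+4\sqrt{\theta n}\le Cn\sqrt{\theta\delta},
\]
where we used $\delta\ge1/n$.
\end{proof}

Let $1\le m<n$. Let $U\subset\R^n$ be spanned by eigenvectors for the $m$ largest eigenvalues of $\E_\sigma[pp^\T]$, and let $W\coloneqq U^\perp$. We denote the orthogonal projections onto these spaces by $\pi_U$ and $\pi_W$. Since $|p|\le1$, we have
\begin{equation}\label{eq_W}
\E_\sigma\scpr{p,v}^2\le|v|^2/m\qquad\text{for }v\in W.
\end{equation}
The next lemma shows that the tensors $S_{f_a}$ are essentially supported on $U$.

\begin{lemma}\label{lem_tail}
The quantity $X\coloneqq\sum_a|S_{f_a}(\cdot,\cdot,\pi_W\cdot)|^2$ satisfies
\[
X\le C\Bigl(\theta^2\ell^4\delta n^2\frac dm+\theta^{3/2}\ell^2\delta n^2\sqrt d+\theta d\Bigr).
\]
\end{lemma}

\begin{proof}
Let $T_a\coloneqq S_{f_a}(\cdot,\cdot,\pi_W\cdot)$, and let $T(x)$ be the $d\times n$ matrix with entries $T_a(x,x,e_k)$. Since $X=\sum_a\scpr{S_{f_a},T_a}$, \eqref{eq_test} and the Cauchy--Schwarz inequality give
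\begin{equation}\label{eq_X}
X\le n\sqrt{\delta d}\,\bigl(\E_\sigma|T(x)p|^2\bigr)^{1/2}+4\sqrt{\theta dX}.
\end{equation}

The $n\times n$ matrix $R\coloneqq T_{aij|k}^\T T_{aij|k}$ is positive semidefinite, vanishes on $U$ and has trace $X$. Let $G\coloneqq(R+\tau I)^{1/2}$ and $\tilde T_a\coloneqq T_a(\cdot,\cdot,G^{-1}\cdot)$. Then $\norm{\tilde T_{aij|k}}_\op\le1$ by construction. The matrices $\tilde T_{a|ijk}$ and $\tilde T_{ai|jk}$ have norm at most $1$ by Lemma \ref{lem_flat}, because $\norm{G^{-1}}_\op\le\tau^{-1/2}$. Thus Lemma \ref{lem_chaos} applies to $\tilde T$.

Put $\mu\coloneqq X/m+\tau$. By \eqref{eq_W} and $|p|\le1$, we have
\[
\E_\sigma|Gp|^2\le\mu\qquad\text{and}\qquad|Gp|^2\le X+\tau\le n\mu.
\]
Let $q$ be the least odd integer with $q\ge\max\{3,\ell\}$, and let $q'$ be its conjugate exponent. The two bounds imply $(\E_\sigma|Gp|^{2q'})^{1/q'}\le n^{1/q}\mu\le e\mu$. As $T(x)p=\tilde T(x)Gp$, H\"older's inequality and Lemma \ref{lem_chaos} yield
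\[
\E_\sigma|T(x)p|^2\le C\theta^2\ell^4\left(\frac Xm+\tau\right).
\]
Inserting this into \eqref{eq_X}, we obtain
\[
X\le C\Bigl(\theta\ell^2n\sqrt{\delta d/m}+\sqrt{\theta d}\Bigr)\sqrt X+C\theta\ell^2n\sqrt{\delta d\tau}.
\]
Solving this inequality for $X$ gives the claim.
\end{proof}

\begin{proof}[Proof of \eqref{eq_main} and Theorem \ref{thm_main}\textup{(ii)}]
We restrict the forms $B$ and $Y$ from \eqref{eq_BY} to $E\otimes\R^n$, which we identify with $\R^d\otimes\R^n$ by means of the basis $(f_a)$. The blocks of $B$ are
\[
B_{ab}=n\,\E_\sigma[f_af_b\,xp^\T].
\]
They are symmetric by Proposition \ref{prop_horizontal}(i), and $\tr B_{ab}=n\delta_{ab}$ because $\scpr{x,p}=1$. So Lemma \ref{lem_transpose} applies.

We split $Y=Y_1+Y_2$, where
\[
Y_1(\xi)\coloneqq\tfrac12|\pi_UM(\xi)\pi_U|^2+|b(\xi)|^2,\qquad Y_2(\xi)\coloneqq\tfrac12|M(\xi)-\pi_UM(\xi)\pi_U|^2.
\]
The form $Y_1$ has rank at most $m^2+n$, and $\norm{Y_1}_\op\le Cn^6$ by \eqref{eq_radii}. Using the symmetry of $S_{f_a}$, we find that
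\[
\tr Y_2=\sum_{a,k}Y_2(f_ae_k)\le\sum_{a,k}|\pi_WM(f_ae_k)|^2=X.
\]
Lemma \ref{lem_transpose} and the concavity of $\log\det$ now give
\[
d\le4\log\det(I+Y_1/n)+\frac4n\tr Y_2\le C_1(m^2+n)\ell+\frac{4X}n.
\]
Choose $m\coloneqq\lfloor c\sqrt{d/\ell}\rfloor$ with $c$ small, and then choose $C_0$ in \eqref{eq_large} large. Then $1\le m<n$ and $C_1(m^2+n)\ell\le d/2$, so that $d\le8X/n$. Finally, $d/m\le C\sqrt{d\ell}$, $\delta\sqrt d=26\theta\sqrt n$ and $d\le n^2$. Hence Lemma \ref{lem_tail} gives
\[
X\le C\theta^3\ell^{9/2}n^{5/2}.
\]
Since $\dim\LL\le2d+2n+2$, this proves \eqref{eq_main}.
\end{proof}

\section{The polytopal case}\label{sect_polytopes}

Proposition \ref{prop_horizontal} also restricts individual elements of $\LL$, whatever the dimension of this space. Here we use Letwin's sharp form of \eqref{eq_variance}: for isotropic $K$ and symmetric $A$, one has $\Var_K\scpr{Ax,x}\le8|A|^2$ \cite[Thm.~1.2]{Let}.

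\begin{proposition}\label{prop_polytope}
Let $K$ be an isotropic local maximizer. Then every $f\in\LL_0$ satisfies
\[
n\norm f_\sigma^2\le5\,\E_\sigma|\nabla f|^2.
\]
In particular, suppose that $K$ is a polytope and that, for every facet $F$, all eigenvalues of
\[
M_F\coloneqq\frac1{\vol_{n-1}(F)}\int_Fxx^\T\dint x
\]
exceed $5/n$. Then $\dim\mathcal S(K^\circ)=n+1$.
\end{proposition}

\begin{proof}
Summing \eqref{eq_BY} over $\xi=fe_1,\dots,fe_n$, we get
\[
n\norm f_\sigma^2\le\tfrac12|S_f|^2+|N_f|^2,\qquad\text{where }N_f\coloneqq n\,\E_\sigma[f\,xp^\T].
\]
Since $f\in\LL_0$, \eqref{eq_polar} gives $N_f=\E_K[x(\nabla f)^\T]$ and $(S_f)_{ijk}=\E_K[x_ix_j\partial_kf]$. By Bessel's inequality, $|N_f|^2\le\E_K|\nabla f|^2$. As $S_f$ is traceless, Letwin's inequality gives
\[
|S_f|^2=\E_K[S_f(x,x,\nabla f)]\le\sqrt8\,|S_f|\bigl(\E_K|\nabla f|^2\bigr)^{1/2}.
\]
Since $\E_K|\nabla f|^2=\E_\sigma|\nabla f|^2$, the first claim follows.

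If $K$ is a polytope, then $f$ and $-f$ are both convex on the cone over a facet $F$, so $f=\scpr{a_F,\cdot}$ there. For $f\ne0$, the hypothesis implies
\[
n\norm f_\sigma^2=n\sum_F\sigma(F)\scpr{M_Fa_F,a_F}>5\sum_F\sigma(F)|a_F|^2=5\,\E_\sigma|\nabla f|^2.
\]
Hence $\LL_0=\{0\}$.
\end{proof}

\section{Concluding remarks}\label{sect_remarks}

The best conceivable statement is that every local maximizer has an indecomposable polar body, i.e., that $\dim\mathcal S(K^\circ)=n+1$. Theorem \ref{thm_main}(i) gives this for $n=2$, and Proposition \ref{prop_polytope} gives it for polytopes without thin facets. In general, we have neither a proof nor a counterexample, and Theorem \ref{thm_main}(ii) exceeds this value by a factor of order $\sqrt n$, up to logarithms.

The proof of Proposition \ref{prop_polytope} isolates what is missing. It would suffice to show that
\[
\tfrac12|S_f|^2+|N_f|^2<n\norm f_\sigma^2\qquad\text{for all }f\in\LL_0\setminus\{0\}.
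\]
The left-hand side measures how strongly $f$ correlates with the normal vector $p$. In Section \ref{sect_proof}, our only information about the distribution of $p$ was the bound $|p|\le1$. A natural first step towards a linear bound would be to decide whether every isotropic local maximizer satisfies $\E_\sigma[pp^\T]\le\frac CnI$.

\end{document}
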